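\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\KO}{\widetilde{KO}}

\title[Principal distributions and complex structures]{\textbf{Principal distributions and complex structures on isoparametric hypersurfaces of OT-FKM type}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An isoparametric hypersurface of OT-FKM type has four principal distributions $\D_1,\dots,\D_4$, and $\D_1\cong\D_3$. Qian, Tang and Yan asked whether also $\D_2\cong\D_4$. We prove that this holds if and only if the multiplicity $m_1$ is odd or the hypersurface belongs to one of five families in $S^7$, $S^{11}$ and $S^{15}$. We show that an integrable complex structure carrying $\D_1$ to $\D_3$ and $\D_2$ to $\D_4$ exists only when one of the multiplicities is $1$. We also decide whether $\D_1\oplus\D_2\cong\D_3\oplus\D_4$, for every family except the one with multiplicities $(2,7)$.
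\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A closed hypersurface $M$ of a unit sphere is \emph{isoparametric} when its principal curvatures are constant. By M\"unzner \cite{Mun80}, the number $g$ of distinct principal curvatures is $1,2,3,4$ or $6$, and the hypersurfaces parallel to $M$, together with two focal submanifolds $M_\pm$, fill the sphere. When $g=4$, the eigenspaces of the shape operator, in the order of their eigenvalues, give a splitting
$$TM=\D_1\oplus\D_2\oplus\D_3\oplus\D_4$$
into integrable subbundles of ranks $m_1,m_2,m_1,m_2$, the \emph{principal distributions}.

Apart from two homogeneous families, all examples with $g=4$ come from a construction of Ozeki, Takeuchi, Ferus, Karcher and M\"unzner \cite{OT75,FKM81} (cf. \cite{CCJ07,Chi20}). Let $P_0,\dots,P_m$ be a symmetric Clifford system on $\R^{2l}$, that is, symmetric matrices with $P_iP_j+P_jP_i=2\delta_{ij}I$. Assume $m\geq1$ and $r:=l-m-1\geq1$. The regular level sets of $\sum_i\langle P_ix,x\rangle^2$ in $S^{2l-1}$ are isoparametric with $(m_1,m_2)=(m,r)$, and are said to be of \emph{OT-FKM type}. Here $l=k\delta(m)$, where
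$$\delta(1),\dots,\delta(8)=1,2,4,4,8,8,8,8,\qquad \delta(m+8)=16\,\delta(m).$$
We call the system \emph{extendable} if it is part of a Clifford system $P_0,\dots,P_{m+1}$ on $\R^{2l}$. For even $m$ this happens exactly when
\begin{itemize}
\item $m\equiv0\pmod4$ and $\operatorname{Trace}(P_0\cdots P_m)=0$, or
\item $m\equiv2\pmod8$ and $k$ is even, or
\item $m\equiv6\pmod8$.
\end{itemize}
Of the two families with multiplicities $(4,3)$, the extendable (indefinite) one is denoted by $(4,3)$I.

Abresch \cite{Abr83} computed the Stiefel--Whitney classes of the principal distributions, and they do not distinguish $\D_j$ from $\D_{j+2}$. Actual isomorphisms became of interest through the search for complex structures on $M$, begun by Tang and Yan \cite{TY22}. Let us call an almost complex structure $J$ on $M$ \emph{adapted} if $J\D_1=\D_3$ and $J\D_2=\D_4$; it need not be orthogonal. The known results are as follows.

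\medskip
\noindent\textbf{Theorem (\cite{QTY25}, \cite{XYZ26}).} \textit{Let $M$ be of OT-FKM type. Then $\D_1\cong\D_3$. Moreover:}
\textit{\begin{itemize}
\item[(1).] If $m=1$, then $\D_2\cong\D_4$ and $M$ has an integrable adapted structure.
\item[(2).] $\D_2\cong\D_4$ for the multiplicities $(2,5)$ and $(3,4)$.
\item[(3).] If $m$ is odd, then $\D_1\oplus\D_2\cong\D_3\oplus\D_4$.
\end{itemize}}

Qian, Tang and Yan \cite{QTY25} asked whether $\D_2\cong\D_4$ for $m\geq2$, and Xiao, Yan and Zhang state the affirmative answer as a natural conjecture (see \cite[Problem 1.1]{XYZ26}). Our first theorem solves this problem. The conjecture is true for odd $m$, and false for all but five families with even $m$.

\begin{thm}\label{thm1}
On an isoparametric hypersurface of OT-FKM type, $\D_2$ and $\D_4$ are isomorphic vector bundles if and only if $m$ is odd or the family is one of
$$(2,1),\quad(2,3),\quad(2,5),\quad(4,3)\mathrm{I},\quad(6,1).$$
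\end{thm}

Section 3 of \cite{XYZ26} asks whether the integrable structures of the case $m=1$ have analogues for $m>1$, and excludes one particular choice of $J|_{\D_1}$ when $m=3$. We answer this for arbitrary adapted structures.

\begin{thm}\label{thm2}
An isoparametric hypersurface of OT-FKM type has an integrable adapted almost complex structure if and only if $m_1=1$ or $m_2=1$.
\end{thm}

Finally, \cite[Problem 1.4]{XYZ26} asks whether at least $\D_1\oplus\D_2\cong\D_3\oplus\D_4$. The answer is again negative in general, but the dividing line is different.

\begin{thm}\label{thm3}
Let $M$ be of OT-FKM type with $m$ even and $(m_1,m_2)\neq(2,7)$. Then $\D_1\oplus\D_2\cong\D_3\oplus\D_4$ if and only if the Clifford system is extendable or $(m_1,m_2)=(2,3)$.
\end{thm}

The three theorems are collected in Table \ref{table}.

\begin{table}[!htb]
\caption{The families of OT-FKM type}\label{table}
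{\footnotesize
\begin{tabular}{|l|c|c|c|}
\hline
 & $\D_2\cong\D_4$ & $\D_1\oplus\D_2\cong\D_3\oplus\D_4$ & integrable adapted $J$\\
\hline
$m=1$; $(2,1)$, $(6,1)$ & yes & yes & yes\\
\hline
$m\geq3$ odd; $(2,3)$, $(2,5)$, $(4,3)$I & yes & yes & no\\
\hline
$m$ even, extendable, $l>8$ & no & yes & no\\
\hline
$(2,7)$ & no & not decided & no\\
\hline
others & no & no & no\\
\hline
\end{tabular}}
\end{table}

\begin{rem}\label{rem1}
By \cite[6.5]{FKM81}, the families $(2,1)$, $(6,1)$, $(5,2)$ and $(4,3)\mathrm{I}$ are congruent to $(1,2)$, $(1,6)$, $(2,5)$ and $(3,4)$, respectively. These congruences exchange $\D_j$ with $\D_{5-j}$, so they preserve the notion of an adapted structure.
\end{rem}

\begin{rem}
Isomorphisms of Euclidean vector bundles can be chosen orthogonal. So Theorem \ref{thm1} lists the hypersurfaces of OT-FKM type whose induced metric has an adapted almost Hermitian structure. By \cite[Proposition 1.3]{XYZ26}, all these structures have vanishing $*$-Ricci curvature.
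\end{rem}

For extendable systems, and for $m\equiv2\pmod8$, the bundles $\D_2$ and $\D_4$ are stably isomorphic, so the obstructions have to be unstable. In the first case we find one in a group $\Z_4$ computed by Kervaire \cite{Ker60}. In the second case an isomorphism would produce a bundle over $M\times S^1$ whose Euler class is twice a primitive class. We exclude this bundle by two classical methods: the integrality of half-spinor characters, as in Atiyah--Hirzebruch \cite{AH59}, and the commutation of $K$-theory operations, as in Adams--Atiyah \cite{AA66}.

Section \ref{sec2} describes the distributions and disposes of odd $m$. Sections \ref{sec3} and \ref{sec4} treat the extendable and the non-extendable systems with even $m$, and complete the proofs of Theorems \ref{thm1} and \ref{thm3}. Theorem \ref{thm2} is proved in Section \ref{sec5}.

\section{The principal distributions}\label{sec2}

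Give $\operatorname{Span}\{P_0,\dots,P_m\}$ the inner product for which the $P_i$ are orthonormal. Let $\Sigma=S^m$ be its unit sphere and write $P^\perp=T_P\Sigma$. The $\pm1$-eigenspaces $E_\pm(P)$ of $P\in\Sigma$ form vector bundles $E_\pm$ of rank $l$ over $\Sigma$, and we put $E=E_+$. Bundles and cohomology classes keep their names when pulled back along a projection.

We use the following facts from \cite[\S4]{FKM81}. The focal submanifold
$$M_+=\{y\in S^{2l-1}:\langle P_iy,y\rangle=0,\ 0\leq i\leq m\}$$
has the orthonormal normal frame $P_0y,\dots,P_my$, and $M_-$ is the unit sphere bundle of $E$. For $y\in M_+$ and $P\in\Sigma$ set
$$y_\pm=(y\pm Py)/\sqrt2\in E_\pm(P).$$
The arcs $\cos t\,y+\sin t\,Py$, $0\leq t\leq\pi/4$, exhibit $S^{2l-1}$ as the double mapping cylinder of the projection $M_+\times\Sigma\to M_+$ and the map
$$s:M_+\times\Sigma\to M_-,\qquad s(y,P)=y_+.$$
A fixed $t\in(0,\pi/4)$ identifies $M$ with $M_+\times\Sigma$. We also regard $s$ as a unit section of $E$ over $M$.

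Up to sign, the four focal maps of $M$ are $y$, $y_-$, $Py$ and $y_+$. The principal distributions are the kernels of their differentials:
\begin{equation}\label{dist}
\begin{aligned}
\D_1&=\{(0,Q):Q\in P^\perp\},&\quad \D_2&=\{(v,0):v\in E_+(P)\cap T_yM_+\},\\
\D_3&=\{(QPy,Q):Q\in P^\perp\},&\quad \D_4&=\{(w,0):w\in E_-(P)\cap T_yM_+\}.
\end{aligned}
\end{equation}
In particular $\D_1\cong T\Sigma\cong\D_3$. Viewing $\D_2$ and $\D_4$ as subspaces of $\R^{2l}$, we have an orthogonal splitting
\begin{equation}\label{split}
T_yM_+=\{QPy:Q\in P^\perp\}\oplus\D_2\oplus\D_4.
\end{equation}
Let $W=s^\perp\subset E$, a bundle of rank $l-1$ over $M$.

\begin{lem}\label{frame}
The vectors $f_i=(I+P)P_iy/\sqrt2$, $0\leq i\leq m$, form an orthonormal frame of the orthogonal complement of $\D_2$ in $E$, and $W\cong T\Sigma\oplus\D_2\cong\D_1\oplus\D_2$. For the map $\tau(y,P)=(y,-P)$ we have
$$\D_4=\tau^*\D_2,\qquad \D_3\oplus\D_4\cong\tau^*W.$$
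\end{lem}

\begin{proof}
We have $\langle f_i,f_j\rangle=\delta_{ij}+\langle P_jPP_iy,y\rangle$. The matrix $P_jPP_i$ is a linear combination of the $P_h$ and of products of three distinct $P_h$, which are skew-symmetric. So the last term vanishes on $M_+$. A vector $v\in E_+(P)$ is orthogonal to all $f_i$ if and only if it is orthogonal to all $P_iy$. In that case $\langle v,y\rangle=\langle v,Py\rangle=0$, so the condition means $v\in\D_2$. The isometry $Q\mapsto(I+P)Qy/\sqrt2$ takes $P$ to $y_+$, whence $W\cong T\Sigma\oplus\D_2$. The last assertion follows from (\ref{dist}) and $(-P)^\perp=P^\perp$.
\end{proof}

The antipodal map of an odd-dimensional sphere is homotopic to the identity. Hence we obtain

\begin{prop}\label{odd}
If $m$ is odd, then $\D_2\cong\D_4$.
\end{prop}

From here to the end of Section \ref{sec4}, $m$ is even. Let $R$ be the reflection of $\Sigma$ which reverses $P_1$ and fixes the other $P_i$, and let it act on $M$ through the second factor. Then $\tau$ is homotopic to $R$, so
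\begin{equation}\label{refl}
\D_4\cong R^*\D_2,\qquad \D_3\oplus\D_4\cong R^*W.
\end{equation}

Suppose $l>8$, which forces $r\geq3$. The map $y\mapsto s(y,P_0)$ makes $M_+$ an $S^r$-bundle over $S^{l-1}$. Thus $M_+$ has one cell in each of the dimensions $0$, $r$, $l-1$, $l-1+r$, no two of which are consecutive. We fix a fibre $S^r\subset M_+$, and generators $x_r\in H^r(M_+)$, $x_{l-1}\in H^{l-1}(M_+)$ and $\sigma\in H^m(\Sigma)$. We also fix a generator $\mu$ of $H^{l-1}(M_-)\cong\Z$; it restricts to a generator on each fibre of $M_-\to\Sigma$.

\begin{lem}\label{degree}
If $l>8$, then $\langle s^*\mu,[S^r\times\Sigma]\rangle=\pm1$.
\end{lem}

\begin{proof}
The Mayer--Vietoris sequence of the double mapping cylinder gives an isomorphism $H_{l-1}(M)\to H_{l-1}(M_+)\oplus H_{l-1}(M_-)$. So $s_*$ maps the kernel of $H_{l-1}(M)\to H_{l-1}(M_+)$ isomorphically onto $H_{l-1}(M_-)$. By the K\"unneth formula, $[S^r\times\Sigma]$ generates this kernel.
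\end{proof}

\section{Extendable Clifford systems with $m$ even}\label{sec3}

In this section $T=P_{m+1}$ extends the system. Then $l$ is divisible by $\delta(m+1)$, hence by $4$. Let $F\cong\R^l$ be the $+1$-eigenspace of $T$. For each $P\in\Sigma$ the map $(I+T)/\sqrt2$ is an isometry $E_+(P)\to F$, and this trivializes $E$.

\subsection{The sums $\D_1\oplus\D_2$ and $\D_3\oplus\D_4$.}

\begin{prop}\label{extsum}
If the system is extendable, then $\D_1\oplus\D_2\cong\D_3\oplus\D_4$.
\end{prop}

\begin{proof}
Write $y=a+b$ with $Ta=a$ and $Tb=-b$. The equations of $M_+$ become $\langle a,P_ib\rangle=0$. In the trivialization above, $s$ is the map $f(y,P)=a+Pb$ into the unit sphere of $F$, and $W=f^\perp$.

Let $\rho_e$ denote the reflection of $F$ along a unit vector $e$, and take
$$e=P_1b+P_1P_0a\in F.$$
This is a unit vector for every $y\in M_+$. We claim that $\rho_ef$ and $f\circ R$ are nowhere antipodal. If $b=0$, then $f=a$ is orthogonal to $e$, and both maps have the value $a$. If $b\neq0$, then $f\circ R=\rho_{e'}f$ with $e'=P_1b/|b|$. Since $\langle e,e'\rangle=|b|>0$, the rotation $\rho_{e'}\rho_e$ has angle less than $\pi$, so $-1$ is not one of its eigenvalues. This proves the claim.

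Therefore $f\circ R$ is homotopic to $\rho_ef$, and $R^*W\cong(\rho_ef)^\perp=\rho_e(W)\cong W$. Now apply (\ref{refl}).
\end{proof}

\subsection{The bundles $\D_2$ and $\D_4$.}
We need the following groups, computed by Kervaire \cite{Ker60}:
\begin{equation}\label{kervaire}
\pi_{l-2}(SO(l-2))\cong\Z_4,\qquad\pi_{l-2}(SO(l-1))\cong\Z_2\qquad(4\mid l,\ l\geq12).
\end{equation}

\begin{prop}\label{extD}
If the system is extendable, then $\D_2\cong\D_4$ if and only if $l\leq8$, that is, if and only if the family is $(2,1)$, $(2,5)$, $(4,3)\mathrm{I}$ or $(6,1)$.
\end{prop}

\begin{proof}
For these four families the isomorphism follows, as in \cite{XYZ26}, from Remark \ref{rem1} and from $\D_1\cong\D_3$ for the congruent family.

Let $l\geq12$ and $X=S^r\times\Sigma\subset M$, so that $\dim X=l-1$. Let $c:X\to S^{l-1}$ collapse $S^r\vee\Sigma$, where $P_0$ is the base point of $\Sigma$. Since $E$ is trivialized, $(f_0,f_1)$ maps $X$ to the Stiefel manifold $V_2(\R^l)$. This manifold is $(l-3)$-connected and $r,m\leq l-3$, so the map factors through $c$ up to homotopy. Hence the complement of this frame has the form
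$$G:=\D_2|_X\oplus\R^{m-1}\cong c^*\chi,\qquad\chi\in\pi_{l-1}(BSO(l-2))\cong\Z_4.$$

We have $f_0(y,P)=s(P_0y,P)$, and $y\mapsto P_0y$ is a diffeomorphism of $M_+$, acting by $\pm1$ on $H_r(M_+)$. By Lemma \ref{degree}, $f_0:X\to S^{l-1}$ has degree $\pm1$. Consequently $\chi\oplus\R$ is the pull-back of $TS^{l-1}$ by a map of degree $\pm1$. It is nontrivial, because $S^{l-1}$ is not parallelizable. By (\ref{kervaire}), $\chi$ has nonzero image under a homomorphism $\Z_4\to\Z_2$. So $\chi$ has order $4$.

Suppose $\D_2\cong\D_4$. Then $G\cong R^*G$ by (\ref{refl}). As $G$ has a trivial line summand, the isomorphism can be chosen to preserve orientation. Since $R$ has degree $-1$, this says that $c^*\chi=c^*(-\chi)$ in $[X,BSO(l-2)]$. On the other hand, the top cell of $X$ is attached by a Whitehead product, whose suspension is null-homotopic, and $BSO(l-2)$ is simply connected. The Puppe sequence therefore shows that $c^*$ is injective on $\pi_{l-1}(BSO(l-2))$. Thus $2\chi=0$, a contradiction.
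\end{proof}

\section{Non-extendable Clifford systems with $m$ even}\label{sec4}

The clutching function of $E$ is Clifford multiplication. By Atiyah, Bott and Shapiro \cite{ABS64} (see also \cite{Wan88}), the class $[E]-l\in\KO(S^m)$ vanishes exactly when the system is extendable. In this section it is nonzero.

\subsection{The case $m\equiv0\pmod4$.}
Here $\KO(S^m)\cong\Z$. Since $E_+\oplus E_-$ is trivial, $E_+$ and $E_-$ are not stably isomorphic. By Lemma \ref{frame}, the restrictions of $\D_1\oplus\D_2\oplus\R$ and $\D_3\oplus\D_4\oplus\R$ to $\{y\}\times\Sigma$ are $E_+$ and $E_-$. This proves

\begin{prop}\label{zero}
If $4\mid m$ and the system is not extendable, then $\D_1\oplus\D_2\not\cong\D_3\oplus\D_4$.
\end{prop}

\subsection{A bundle over $M\times S^1$.}
Now let $m\equiv2\pmod8$, $k$ odd and $l>8$. Let $t$ generate $H^1(S^1)$.

\begin{lem}\label{torus}
If $\D_1\oplus\D_2\cong\D_3\oplus\D_4$, there is an oriented bundle $\widehat E$ of rank $l$ over $M\times S^1$ such that:
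\begin{itemize}
\item[(1).] $\widehat E$ restricts to $E$ on $M\times\{\mathrm{pt}\}$;
\item[(2).] its Euler class is $e(\widehat E)=\pm2x_r\sigma t$;
\item[(3).] it has a nowhere zero section over $M_+\times\{P_0\}\times S^1$.
\end{itemize}
If $\D_2\cong\D_4$, we may assume in addition:
\begin{itemize}
\item[(4).] over $M_+\times\{P_0\}\times S^1$, it is the sum of a bundle of rank $r$ and a bundle pulled back from $S^1$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\pi_m(BSO(l))\cong\Z_2$, there is an orientation preserving isometry $\Phi:R^*E\to E$ over $\Sigma$. We may take it to be the identity over the fixed point $P_0$. Put $s'=\Phi(R^*s)$. This unit section of $E$ over $M$ agrees with $s$ on $M_+\times\{P_0\}$, and $s'^\perp\cong R^*W$. The self-map of $M_-$ induced by $\Phi$ preserves the orientation of the fibres, hence fixes $\mu$. So $s'^*\mu=R^*s^*\mu$, and Lemma \ref{degree} gives
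$$s'^*\mu-s^*\mu=\pm2x_r\sigma.$$

An isometry $W\to R^*W$ yields an orthogonal automorphism $\gamma$ of $E$ over $M$ with $\gamma s=s'$. As $W$ has odd rank, we can change the sign of the isometry so that $\gamma$ preserves orientation. Let $\widehat E$ be the mapping torus of $\gamma$. Then (1) and (3) hold. Cut $M\times S^1$ open along $M$. A unit section along the cut becomes $s'$ at one end of $M\times[0,1]$ and $s$ at the other, and the primary obstruction to extending it is the difference class $\pm(s'^*\mu-s^*\mu)$. This gives (2).

If $\D_2\cong R^*\D_2$, take for $W\to R^*W$ the sum of such an isometry and $dR:T\Sigma\to R^*T\Sigma$, up to a common sign. The second summand does not depend on $y$, which gives (4).
\end{proof}

Write $\ph$ for the Chern character of the complexification, $\ph_i$ for its component of degree $4i$, and $\nu$ for the $2$-adic valuation. If $\pm z_j$ are the Chern roots of the complexification of a real bundle, the Taylor series of $\log\cosh$ and von Staudt's theorem on the Bernoulli numbers $B_{2i}$ give
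\begin{equation}\label{cosh}
\prod_j\cosh\frac{z_j}2=\exp\sum_{i\geq1}c_i\ph_i,\qquad c_i=\frac{(2^{2i}-1)B_{2i}}{4i},\qquad\nu(c_i)=-3-\nu(i).
\end{equation}
For the characters of spinor bundles and Thom classes we refer to \cite{LM89}.

\subsection{The case $m=2$.}\label{m2}
For any $k\geq2$ we may take $\R^{2l}=\C^k\otimes\C^2$, with the traceless Hermitian matrices acting on the second factor. Let $L_\pm\subset\C^2$ be the eigenlines of $P$, spanned by unit vectors $e_\pm$. Then $y\in M_+$ means that $y_\pm=u_\pm\otimes e_\pm$ for a unitary $2$-frame $(u_+,u_-)$. So $M_+$ is the complex Stiefel manifold $V_2(\C^k)$. The complex subspace $V=(\C u_+\oplus\C u_-)^\perp$ depends only on $y$, and
\begin{equation}\label{complex}
\D_2=\R\sqrt{-1}\,y_+\oplus(V\otimes L_+),\qquad\D_4=\R\sqrt{-1}\,y_-\oplus(V\otimes L_-).
\end{equation}

\begin{prop}\label{two}
Let $m=2$ and let $k$ be odd. If $k=3$, then $\D_2\cong\D_4$. If $k=5$, then $\D_2\not\cong\D_4$. If $k\geq7$, then $\D_1\oplus\D_2\not\cong\D_3\oplus\D_4$.
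\end{prop}

\begin{proof}
For $k=3$ the line bundle $V$ is stably trivial, hence trivial. Since $L_-\cong\overline{L}_+$, the first assertion follows from (\ref{complex}).

Let $k=2i+1\geq5$, and suppose that $\widehat E$ is as in Lemma \ref{torus}. The $(2k-1)$-skeleton $Z$ of $V_2(\C^k)$ is the suspension of $\C P^{k-1}/\C P^{k-3}$ (cf. \cite{Jam76}). We restrict everything to $Z\times\Sigma\times S^1$. Put $a=x_rt$ and $b=x_{l-1}t$, of degrees $2k-2$ and $2k$. Since $(e^x-1)^{k-2}=x^{k-2}+\frac{k-2}2x^{k-1}$ on $\C P^{k-1}$ and $k$ is odd, the Chern character maps $\widetilde K(Z\times S^1)$ onto the lattice
$$\Lambda=\{\alpha a+\beta b:\ \alpha\in\Z,\ \beta-\alpha/2\in\Z\}.$$
It maps $K(Z\times\Sigma\times S^1)$ onto $\Z\oplus\Z\sigma\oplus\Lambda\oplus\Lambda\sigma$. Only degrees divisible by $4$ occur in $\ph\widehat E$, so
$$\ph\widehat E=2k+p\,a+q\,b\sigma,\qquad p\in2\Z,\quad q\in\Z.$$

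We have $w_2(\widehat E)\equiv\sigma$, so $\widehat E$ has a spin$^c$ structure with determinant class $\sigma$. All products of two multiples of $t$ vanish. By (\ref{cosh}) and Lemma \ref{torus}(2), a half-spinor bundle $S^+$ therefore satisfies
\begin{align*}
\ch S^+&=2^{k-1}e^{\sigma/2}\Big(\prod_j\cosh\frac{z_j}2+\prod_j\sinh\frac{z_j}2\Big)\\
&=\Big(1+\frac\sigma2\Big)\big(2^{k-1}+2^{k-1}c_ip\,a+2^{k-1}c_{i+1}q\,b\sigma\pm a\sigma\big).
\end{align*}
It follows that
$$(2^{k-2}c_ip\pm1)\,a+2^{k-1}c_{i+1}q\,b\in\Lambda.$$
Now $\nu(2^{k-1}c_{i+1})=2i-3-\nu(i+1)\geq0$. So the coefficient of $b$ is an integer, and the coefficient of $a$ is even. This means that $p\neq0$ and
$$2i-4-\nu(i)+\nu(p)=0.$$
For $i\geq3$ the left side is positive, which proves the third assertion. For $i=2$ we get $p\equiv2\pmod4$.

Suppose finally that $k=5$ and $\D_2\cong\D_4$. By Lemma \ref{torus}(4) there is a bundle of rank $7$ over $Z\times S^1$ with $\ph=7+pa$. Tensoring it with its determinant line makes it orientable without changing $\ph$. It is then spin, because $H^2(Z\times S^1;\Z_2)=0$. Since $c_2=-1/16$, its spinor bundle has Chern character $8\prod_j\cosh(z_j/2)=8-\frac p2a$. Hence $\frac p2a\in\Lambda$, that is, $4\mid p$. This is a contradiction.
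\end{proof}

\subsection{The case $m\equiv2\pmod8$, $m\geq10$.}
Now $l=2n$ with $16\mid n$, and $r\equiv5\pmod8$. A spin bundle of rank divisible by $8$ has a Thom class $u$ in $KO$-theory \cite{ABS64}. We define classes $e_K$, $b$, $\rho^2$, $\rho^3$ in the $KO$-ring of its base by
$$u^2=e_Ku,\qquad\lambda^2u=bu,\qquad\psi^ju=\rho^ju.$$
We shall use the identities $\psi^2x=x^2-2\lambda^2x$ and
\begin{equation}\label{lambda}
\lambda^2(xx')=\psi^2(x)\lambda^2(x')+\lambda^2(x)\,x'^2.
\end{equation}
Together with $\psi^3\lambda^2u=\lambda^2\psi^3u$, they give
\begin{equation}\label{relations}
2b=e_K-\rho^2,\qquad \rho^3\cdot\psi^3b=\psi^2(\rho^3)\,b+\lambda^2(\rho^3)\,e_K.
\end{equation}

Let $\varepsilon=[E]-l$ be the generator of $\KO(S^m)\cong\Z_2$. Then $\varepsilon^2=0$ and $\psi^3\varepsilon=\varepsilon$. Adams \cite[\S5]{Ada65} showed that $\rho^3(\varepsilon)=1+\varepsilon$, so
\begin{equation}\label{adams}
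\rho^3(E)=3^n+\varepsilon.
\end{equation}

\begin{lem}\label{even}
Let $\xi\in\KO(S^{m+1}\wedge M_+)$ satisfy $\psi^3\xi\equiv\xi\pmod2$. Then the restriction of $\xi$ to $S^{m+1}\wedge S^r=S^l$ is an even multiple of the generator.
\end{lem}

\begin{proof}
The quotient $S^{2l-1}/M_-$ is the Thom space of the trivial normal bundle of $M_+$, so it projects onto $S^{m+1}\wedge M_+$. The inclusion of $M_-$ is null-homotopic, so this quotient is also homotopy equivalent to $S^{2l-1}\vee SM_-$, where $SM_-$ is the suspension. Since $M_-$ is the sphere bundle of $E$, there is a connecting map from the Thom space $\operatorname{Th}(E)$ to $SM_-$. Each map in the composite
$$j:\operatorname{Th}(E)\to SM_-\to S^{2l-1}/M_-\to S^{m+1}\wedge M_+$$
is an isomorphism on $H_l\cong\Z$.

Let $u_0$ be the Thom class of $E$. Then $\KO(\operatorname{Th}(E))=\Z u_0\oplus\Z_2\,\varepsilon u_0$. Write $j^*\xi=d\,u_0+d'\varepsilon u_0$; up to sign, $d$ is the multiple in question. By (\ref{adams}),
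$$\psi^3j^*\xi-j^*\xi=(3^n-1)d\,u_0+d\,\varepsilon u_0.$$
This class is divisible by $2$ only if $d$ is even.
\end{proof}

\begin{prop}\label{ten}
If $m\equiv2\pmod8$, $m\geq10$ and $k$ is odd, then $\D_1\oplus\D_2\not\cong\D_3\oplus\D_4$.
\end{prop}

\begin{proof}
Otherwise let $\widehat E$ be as in Lemma \ref{torus}. It is spin, because $H^2(M\times S^1;\Z_2)=0$. Let $e_K,b,\rho^j$ be its classes. We have $KO(M\times S^1)=KO(M)\oplus\mathcal I$, where $\mathcal I$ is an ideal of square zero. With $P_0$ as the base point of $\Sigma$,
\begin{equation}\label{ideal}
\mathcal I=\KO(S^1)\oplus\KO(S^1\wedge M_+)\oplus\KO(S^{m+1})\oplus\KO(S^{m+1}\wedge M_+).
\end{equation}
The Adams operations preserve these summands. Multiplication by $\varepsilon$ maps the first two summands to the last two, respectively, and kills the last two. Write $b=b_0+\tilde b$ with $b_0\in KO(M)$ and $\tilde b\in\mathcal I$. Let $b_1$ and $b_2$ be the components of $\tilde b$ in the second and the fourth summand.

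\smallskip
\noindent\textbf{Step 1:} $\psi^3b_2+\varepsilon\psi^3b_1\equiv b_2\pmod2$.

The class $b_0$ is the class $b$ of $E$. As $l-8\geq m$, the bundle $E$ has a trivial summand $\R^8$. So its Thom class has as a factor the Bott class $\beta$, for which $\beta^2=0$ and $\lambda^2\beta=-8\beta$. By (\ref{lambda}), $b_0\equiv0\pmod2$.

The class $e_K$ vanishes on any subspace over which $\widehat E$ has a nowhere zero section. By Lemma \ref{torus}(1) and (3) it lies in the last two summands of (\ref{ideal}), so $\varepsilon e_K=0$. By (\ref{adams}), $\rho^3\in3^n+\varepsilon+\mathcal I$. Therefore, modulo $2$,
$$\psi^2(\rho^3)\equiv(\rho^3)^2\equiv1,\qquad\lambda^2(\rho^3)\,e_K=\binom{3^n}2e_K\equiv0.$$
The second relation in (\ref{relations}) becomes $(1+\varepsilon)\psi^3\tilde b\equiv\tilde b$. Its fourth component is the assertion.

\smallskip
\noindent\textbf{Step 2:} $b_1\equiv0\pmod2$, and $b_2$ restricts to an odd multiple of the generator on $S^l$.

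The cells of $S^1\wedge M_+$ other than the base point have dimensions $r+1\equiv6$, $l\equiv0$ and $l+r\equiv5$ modulo $8$. By the Atiyah--Hirzebruch spectral sequence, $\KO(S^1\wedge M_+)$ is infinite cyclic, generated by the pull-back of the Bott class of $S^1\wedge S^{l-1}$. This generator has $\ph=\pm x_{l-1}t$.

The multiples of $t$ of degree divisible by $4$ are spanned by $x_{l-1}t$ and $x_r\sigma t$. So
$$\ph\widehat E=l+w,\qquad w=w_1x_{l-1}t+w_2x_r\sigma t.$$
Here $w_1\in\Z$ by the previous paragraph, and $w_2\in\Z$ because the Chern character is integral on $S^r\times\Sigma\times S^1$. Since $t^2=0$, we have $\ph e_K=\pm e(\widehat E)$, and (\ref{cosh}) gives $\ph\rho^2=2^n\prod_j\cosh(z_j/2)=2^n(1+c_{n/2}w)$. The first relation in (\ref{relations}) now yields
$$\ph\tilde b=\pm x_r\sigma t-2^{n-1}c_{n/2}\,w.$$
As $\nu(2^{n-1}c_{n/2})=n-3-\nu(n)>0$, Step 2 follows.

\smallskip
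The two steps show that $\xi=b_2$ contradicts Lemma \ref{even}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm3}]
For $m=2$, the values $k=3$ and $k=5$ give the multiplicities $(2,3)$ and $(2,7)$. An isomorphism $\D_2\cong\D_4$ implies $\D_1\oplus\D_2\cong\D_3\oplus\D_4$. So Theorem \ref{thm1} follows from Propositions \ref{odd}, \ref{extD}, \ref{zero}, \ref{two} and \ref{ten}. Theorem \ref{thm3} follows from Propositions \ref{extsum}, \ref{zero}, \ref{two} and \ref{ten}.
\end{proof}

\section{Adapted complex structures}\label{sec5}

Now $m$ is arbitrary. By (\ref{dist}), an adapted structure $J$ is given at each point by invertible maps $A:P^\perp\to P^\perp$ and $B:\D_2\to\D_4$, with
$$J(0,Q)=((AQ)Py,AQ),\qquad J(v,0)=(Bv,0).$$
Let $\pi$ be the orthogonal projection of $\R^{2l}$ onto $\D_2\oplus\D_4$, and define
$$\omega(Q,Q')=\pi(Q'Qy),\qquad Q,Q'\in P^\perp.$$
This bilinear map is skew-symmetric, because $\pi y=0$.

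\begin{lem}\label{nij}
If $J$ is integrable, then for all $Q,Q'\in P^\perp$ and $v,v'\in\D_2$,
\begin{gather}
\omega(AQ,Q')+\omega(Q,AQ')=0,\label{condA}\\
\langle Qv,Bv'\rangle=\langle Qv',Bv\rangle.\label{condB}
\end{gather}
\end{lem}

\begin{proof}
The Nijenhuis tensor
$$N(X,X')=[JX,JX']-[X,X']-J\big([JX,X']+[X,JX']\big)$$
vanishes, and each $\D_j$ is integrable. So for sections $X,X'$ of $\D_j$, $j=1,2$,
\begin{equation}\label{bracket}
[JX,X']+[X,JX']\in\D_j\oplus\D_{j+2}.
\end{equation}
For local sections $X=(0,Q)$ of $\D_1$ and $Y=(Q'Py,Q')$ of $\D_3$, the first component of $[X,Y]$ is $(XQ')Py+Q'Qy$. By (\ref{split}), $[X,Y]\equiv\omega(Q,Q')$ modulo $\D_1\oplus\D_3$. Thus (\ref{bracket}) with $j=1$ is (\ref{condA}).

Let $v$ and $w$ be sections of $\D_2$ and $\D_4$, along which $P$ is constant. Differentiating $\langle v,QPy\rangle=\langle w,QPy\rangle=0$ with $Q$ fixed, we obtain $\langle[v,w],QPy\rangle=-2\langle Qv,w\rangle$. Thus (\ref{bracket}) with $j=2$ gives (\ref{condB}).
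\end{proof}

\subsection{The case $m=2$.}

\begin{prop}\label{J2}
If $m=2$ and $k\geq3$, no adapted structure is integrable.
\end{prop}

\begin{proof}
Suppose $J$ is integrable, and use the notation of Subsection \ref{m2}. The vector fields $\xi_\pm=(\sqrt{-1}\,y_\pm,0)$ generate the action of the torus $T^2$ which rotates the phases of $u_+$ and $u_-$. Two vectors $v=z\otimes e_+$ and $w=z'\otimes e_-$ satisfy $\langle Qv,w\rangle=0$ for all $Q\in P^\perp$ exactly when $z$ and $z'$ are Hermitian orthogonal. Taking $v=\sqrt{-1}\,y_+$ in (\ref{condB}) and using (\ref{complex}), we find that $J\xi_+=h\,\xi_-$ for a nowhere zero function $h$.

Let $\kappa$ be the $T^2$-invariant submersion from $M$ to the complex Grassmannian given by $\kappa(y,P)=\C u_+\oplus\C u_-$. The kernel of $d\kappa$ is $\D_1\oplus\D_3\oplus\R\xi_+\oplus\R\xi_-$, which is $J$-invariant. So at each point of $M$, $J$ induces a real endomorphism $\bar J$ of the tangent space
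$$\Hom(\C u_+,V)\oplus\Hom(\C u_-,V)$$
of the Grassmannian. The two summands are the images of $\D_2$ and $\D_4$, so $\bar J$ interchanges them.

For a vertical field $\zeta$ and any field $Y$, $d\kappa[\zeta,Y]$ is the derivative of $d\kappa(Y)$ along $\zeta$. Applying $d\kappa$ to $N(\xi_+,Y)=0$ for projectable $Y$, we get
$$h\cdot\xi_-(\bar J)=\bar J\circ\xi_+(\bar J).$$
The two summands are constant along the orbits of $T^2$. Hence the left side interchanges them, while the right side preserves them. So both sides vanish, and $\bar J$ is constant along the orbits.

Fix $P$ and $u_-$, and let $\ell=\C u_+$ run over the projective space $\C P^{k-2}$ of lines orthogonal to $u_-$. Then $\bar J$ descends to an isomorphism of real vector bundles from $\Hom(\ell,V)=T\C P^{k-2}$ to $V=\ell^\perp$. Their Euler numbers are $k-1$ and $1$, so $k=2$.
\end{proof}

\subsection{The cases $m=3$ and $m=5$.}
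When $m=3$, the map $\omega$ vanishes precisely where $P_0P_1P_2P_3y=\pm y$. These are the points with Condition A determined by Ge, Tang and Yan \cite[\S3.1]{GTY20}. As they do, we convert an equality between two vectors of the form $P_iP_jy$ into an eigenvector equation for a fourfold product.

\begin{prop}\label{J35}
If $m=3$, or if $m=5$ and $l\geq16$, no adapted structure is integrable.
\end{prop}

\begin{proof}
Fix $P$. Suppose $\omega(Q,Q')=0$ at $y$ for orthonormal $Q,Q'\in P^\perp$. The vector $Q'Qy$ is tangent to $M_+$, so (\ref{split}) gives $Q'Qy=Q''Py$ for a unit $Q''\in P^\perp$. Taking inner products with $QPy$ and $Q'Py$ shows that $Q''$ is orthogonal to $Q$ and $Q'$. Thus $y$ lies in the $l$-dimensional $+1$-eigenspace of $PQ''Q'Q$. This product depends only on an oriented $3$-plane in $P^\perp$. So all such $y$ lie in a smooth image of a manifold of dimension $3(m-3)+l-1$. Since $l>4m-8$, this is less than $\dim M_+=2l-m-2$.

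Hence there is a point at which $\omega(Q,Q')\neq0$ for all linearly independent $Q,Q'$. Suppose that (\ref{condA}) holds there. As $m$ is odd, $A$ has an eigenvector $Q$ with a real eigenvalue $\lambda\neq0$. Then $\omega(Q,(A+\lambda)Q')=0$ for all $Q'$, so $A+\lambda$ has rank at most one. Its kernel contains independent vectors $Q_1,Q_2$, and (\ref{condA}) gives $2\lambda\,\omega(Q_1,Q_2)=0$, a contradiction.
\end{proof}

\subsection{The case of odd $m\geq7$.}
Here we test (\ref{condA}) at a common eigenvector of commuting fourfold products, a device which goes back to \cite[\S5]{FKM81}.

\begin{prop}\label{J7}
If $m=2q+1\geq7$, no adapted structure is integrable.
\end{prop}

\begin{proof}
Put $I_a=P_{2a}P_{2a+1}$ for $0\leq a\leq q$. The symmetric involutions $S_a=-I_0I_a$, $1\leq a\leq q$, commute. Moreover $P_{2a}$ anticommutes with $S_a$ and commutes with the other $S_b$. So their common $+1$-eigenspace $Y$ has dimension $2l/2^q$. It is preserved by $I_0$, and $I_a=I_0$ on $Y$. If a matrix anticommutes with some $S_a$, its quadratic form vanishes on $Y$. In particular every unit vector $y\in Y$ lies in $M_+$.

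A product of four distinct $P_i$ commutes with all $S_a$ only if its set of indices meets all the pairs $\{2a,2a+1\}$ with the same parity. Then either it is a union of two pairs, or $q=3$ and it contains one index from each pair. In the second case the product acts on $Y$ as $\pm P_0P_2P_4P_6$ or $\pm P_1P_2P_4P_6$. These two symmetric involutions of $Y$ anticommute, and $\dim Y=l/4\geq4$. For orthonormal $y_1,y_2\in Y$ fixed by the first one, both quadratic forms vanish at $y_1+P_1P_2P_4P_6y_2$. So for every $q\geq3$ we can choose a unit $y\in Y$ at which the quadratic form of a fourfold product vanishes unless its indices form two pairs.

For this $y$ the vectors
$$I_0y,\qquad y_{ab}=P_{2a}P_{2b}y,\qquad y'_{ab}=P_{2a}P_{2b+1}y\qquad(0\leq a<b\leq q)$$
are orthonormal and tangent to $M_+$. From $I_a=I_0$ on $Y$ we get
$$P_{2a+1}P_{2b}y=y'_{ab},\qquad P_{2a+1}P_{2b+1}y=-y_{ab}.$$
Take $P=P_0$. The first summand in (\ref{split}) is spanned by $I_0y$ and the $y_{0b},y'_{0b}$. So $\pi$ kills these vectors and fixes $y_{ab},y'_{ab}$ for $a\geq1$. Identify $P^\perp/\R P_1$ with $\C^q$ by letting $P_{2a+1}=\sqrt{-1}\,P_{2a}$. The formulas above show that the kernel of $\omega$ is $\R P_1$, and that on the quotient $\omega$ is the complex exterior product, followed by an injective real linear map.

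Suppose that (\ref{condA}) holds. Then $A$ preserves $\R P_1$ and induces an invertible real linear map $\bar A$ of $\C^q$ with
$$\bar Az\wedge z'+z\wedge\bar Az'=0\qquad\text{for all }z,z'\in\C^q.$$
Multiplying by $z$ gives $z\wedge\bar Az\wedge z'=0$ for all $z'$. Since $q\geq3$, it follows that $\bar Az=c(z)z$ with $c(z)\in\C$, and then $c(z)+c(z')=0$ whenever $z\wedge z'\neq0$. Applied to three independent vectors, this forces $c(z)=0$, contrary to the invertibility of $\bar A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If a multiplicity equals $1$, then $m=1$ or the family is $(2,1)$ or $(6,1)$. By Remark \ref{rem1} it is congruent to a family with $m=1$, and an integrable adapted structure exists by \cite{QTY25}.

Suppose that both multiplicities exceed $1$ and that $J$ is adapted. Then $\D_2\cong\D_4$. By Theorem \ref{thm1}, either $m\geq3$ is odd or the family is $(2,3)$, $(2,5)$ or $(4,3)$I. By Remark \ref{rem1} we may replace $(4,3)$I by $(3,4)$, and $(5,2)$ by $(2,5)$. Each of the resulting families is covered by Proposition \ref{J2}, \ref{J35} or \ref{J7}. So $J$ is not integrable.
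\end{proof}

\end{document}
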